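\documentclass[aps,pre,onecolumn,amsmath,amssymb,notitlepage]{revtex4-1}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\zin}{z_{\rm in}}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}\ }

\begin{document}

\title{Exact effective dynamics, phase diagram, and critical behavior of the biased Pelikan random map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamical phase transitions have recently been found numerically in the fluctuations of the mean position of the Pelikan map, which applies the doubling map with probability $p$ and a contraction otherwise. Here we solve this problem for every bias, every $0<p<1$, and every strictly increasing Lipschitz observable. We prove that the transition is of first order for $p<1/2$, of second order for $1/2\le p<4/5$, and absent for $p\ge 4/5$. On the whole second-order line correlations decay with exponent exactly $1/2$, and we obtain their scaling function. On the first-order line the time average is uniformly distributed between its values in the two phases. We also construct, for any random map whose tilted operator has a spectral gap, an effective random map that reproduces all multi-time statistics of the biased trajectories. For the Pelikan map we prove that the gap exists throughout the active phase.
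\end{abstract}

\maketitle

\section{Introduction}

An atypical value of a time average is usually produced by trajectories that look very different from the typical ones. Large deviation theory describes them through an exponentially biased ensemble, and singularities in the free energy of that ensemble mark dynamical phase transitions (DPTs) \cite{touchette}. For Markov processes, the Doob transform turns the biased ensemble into an ordinary dynamics \cite{jack,chetrite}.

These tools have been adapted to chaotic maps \cite{smith,gutierrez,monthus24} and, by Tajuelo-Valbuena, Hidalgo, Guti\'errez and P\'erez-Espigares \cite{source}, to random maps. Their effective map is a change of coordinates of the original one, chosen to have the biased invariant density. They also computed the phase diagram for the mean position of the Pelikan map \cite{pelikan}, as a function of the bias $s$ and of the probability $p$ of the expanding branch. Their numerical results point to a first-order DPT for $s<0$ and a continuous one for $s>0$. The critical correlation exponent was fitted as $\beta\simeq0.54$ at $s=0.5$, and it was left open whether it differs from $1/2$.

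Exact results for this map are known in the unbiased case. They include the invariant density \cite{pelikan,yan}, the exponent $1/2$ at $p=1/2$, and the large deviations of quantities that depend only on the sequence of branches \cite{monthus25}. Closest to our analysis, Brevitt and Klages \cite{brevitt} solved the Pelikan map with a hole, where the escape rate is set by the competition between a pole and a branch point. Their boundary between the two regimes reaches $p=4/5$ for the largest hole, a value that we will meet again. These solutions reduce the map to a countable Markov chain. The same reduction does not apply to a bias on the position, which depends on all binary digits of the state.

Our first objective is an effective random map whose typical trajectories have the full law of the biased ones. We show that the map of Ref.~\cite{source} does not have this property in general, and we construct one that does. Our second objective is to solve the biased Pelikan map. An exact factorization reduces it to a transfer operator of the doubling map alone, from which we derive the critical line, the order of the transitions and the critical correlations. This proves the picture suggested in Ref.~\cite{source} and settles $\beta=1/2$. It also amends that picture in two ways: there is no transition for $p\ge4/5$, and the first-order point is not a diagonalizable degeneracy.

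Section~\ref{sec:theory} contains the general construction. Section~\ref{sec:pelikan} treats the Pelikan map: first its free energy and phase diagram, then the two kinds of critical points, and finally its effective dynamics. Section~\ref{sec:concl} concludes, and three appendices complete the proofs.

\section{Effective dynamics of random maps: theoretical framework}
\label{sec:theory}

\subsection{Biased ensemble and tilted operator}

A random map on a compact interval $I$ evolves as $x_{n+1}=f_{j_n}(x_n)$. The branches $f_j$ are finitely many piecewise smooth, nonsingular maps, and the $j_n$ are drawn independently with probabilities $p_j$. The initial point has density $\alpha_0$. For $A_N=N^{-1}\sum_{n=0}^{N-1}g(x_n)$, the $s$-ensemble reweights each trajectory by $e^{-sNA_N}/Z_N(s)$. Here $Z_N(s)=\int L_s^N\alpha_0\,dx$, with the tilted Frobenius-Perron operator \cite{source}
\begin{equation}
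L_s=\sum_jL_{s,j},\qquad L_{s,j}\alpha(x)=p_j\sum_{y:\,f_j(y)=x}\frac{e^{-sg(y)}\alpha(y)}{|f_j'(y)|}.
\end{equation}
The scaled cumulant generating function (SCGF) is $\theta(s)=\lim_N N^{-1}\ln Z_N(s)$, and we write $a(s)=-\theta'(s)$.

The left eigenvector of $L_s$ is typically singular \cite{monthus24}. We therefore treat it as a measure $\ell$, and write $\ell(\alpha)=\int\alpha\,d\ell$. By a \emph{spectral gap} we mean the following two properties.

(G1) There is a nonatomic probability measure $\ell$ of full support with $\ell(L_s\alpha)=e^{\theta}\ell(\alpha)$ for all Borel $\alpha\ge0$.

(G2) There is a normed function space containing $\alpha_0$ on which the $L_{s,j}$, multiplication by Lipschitz functions, $\ell$ and $\int dx$ are bounded, and $e^{-n\theta}L_s^n\to r\,\ell(\cdot)$ in operator norm. Here $\ell(r)=1$, $\ell(\alpha_0)>0$, and $r>0$ almost everywhere for $\ell$ and for $dx$.

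\subsection{Doob map with state-dependent probabilities}

By (G1), the positive measures $\alpha\mapsto e^{-\theta}\ell(L_{s,j}\alpha)$ add up to $\ell$. They thus have densities $w_j\ge0$ with respect to $\ell$:
\begin{equation}
e^{-\theta}\ell(L_{s,j}\alpha)=\ell(w_j\alpha),\qquad \sum_jw_j=1.
\label{wj}
\end{equation}
The \emph{Doob chain} applies $f_j$ with probability $w_j(x)$, so it is a position-dependent random map \cite{gora}. If $\ell$ has a density, Eq.~\eqref{wj} is the usual Doob reweighting \cite{jack,chetrite}. In general the chain must start from an $\ell$-typical point. We arrange this with the homeomorphism $F(x)=\ell(\{x'\le x\})$ from $I$ to $[0,1]$, a change of variable that goes back to Parry \cite{parry}.

\result{1}\emph{Assume (G1) and (G2). As $n\to\infty$ and $N-n\to\infty$, the law of any finite window $(x_n,j_n,\dots,j_{n+k-1},x_{n+k})$ in the $s$-ensemble converges weakly to its law for the stationary Doob chain, whose invariant measure is $\rho_s=r\ell$. Moreover, consider the random map}
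\begin{equation}
\tilde x_{n+1}=F\circ f_j\circ F^{-1}(\tilde x_n)\quad\text{with probability } w_j\big(F^{-1}(\tilde x_n)\big).
\label{doobmap}
\end{equation}
\emph{For Lebesgue-almost every $\tilde x_0$, the empirical distribution of the windows of $x_n=F^{-1}(\tilde x_n)$ converges almost surely to that same law.}

\medskip
To prove this, take Lipschitz functions $h_0,\dots,h_k$ and branches $i_0,\dots,i_{k-1}$, and set
\begin{equation}
H=e^{-k\theta}\,h_kL_{s,i_{k-1}}h_{k-1}\cdots L_{s,i_0}h_0 .
\end{equation}
The $s$-ensemble average of $\prod_lh_l(x_{n+l})$, restricted to these branch choices, is
\begin{equation}
\frac{e^{k\theta}\int L_s^{N-n-k}HL_s^n\alpha_0\,dx}{\int L_s^N\alpha_0\,dx}\longrightarrow\ell(Hr)
\end{equation}
by (G2). On the other hand, Eq.~\eqref{wj} gives $\ell\big((h\circ f_j)w_j\alpha\big)=e^{-\theta}\ell(h\,L_{s,j}\alpha)$. One step of the Doob chain through branch $j$ therefore sends the measure $\alpha\ell$ to $e^{-\theta}(L_{s,j}\alpha)\ell$. Since $L_sr=e^\theta r$, the measure $r\ell$ is stationary, and the stationary window average is also $\ell(Hr)$. Products of Lipschitz functions span a dense set of continuous functions, so the first claim follows.

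For two windows separated by $n$ steps, $\ell(H'e^{-n\theta}L_s^nHr)\to\ell(H'r)\ell(Hr)$. The stationary chain is thus mixing, and Birkhoff's theorem applies for $\rho_s$-almost every initial point. Finally, $\rho_s$ is equivalent to $\ell$, and $F$ sends $\ell$ to Lebesgue measure. This proves the second claim.

\section{Dynamical phase transitions of the Pelikan map: exact solution}
\label{sec:pelikan}

\subsection{Pelikan map: definition and first-passage weight}

The Pelikan map on $[0,1]$ applies $f_1(x)=2x\bmod1$ with probability $p\in(0,1)$ and $f_2(x)=x/2$ with probability $q=1-p$. From now on $g$ is Lipschitz and strictly increasing, and we subtract a constant so that $g(0)=0$. Reference~\cite{source} considers $g(x)=x$. The density $\alpha_0$ is Lipschitz and strictly positive on $[0,1]$. The Lipschitz norm $\|\cdot\|$ is the supremum plus the Lipschitz constant.

Following Monthus \cite{monthus25}, we write $x_n=2^{-m_n}y_n$, starting from $(y_0,m_0)=(x_0,0)$. The contraction raises the level $m$ by one. The expansion lowers it by one if $m\ge1$, and replaces $y$ by $f_1(y)$ if $m=0$. Between two updates of $y$ the dynamics is a walk in $m$, whose total weight is
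\begin{equation}
\phi(y)=\sum_{\rm paths}z^n\,p^{(n+1)/2}q^{(n-1)/2}\exp\Big[-s\sum_{i=0}^{n-1}g(2^{-m_i}y)\Big].
\label{phidef}
\end{equation}
The sum runs over nearest-neighbor paths of any length $n$ that start at $0$ and end at their first visit to $-1$. The variable $z$ is conjugate to time.

To sum this series we introduce
\begin{equation}
z_b=\frac1{2\sqrt{pq}},\quad \zeta=\sqrt{1-z^2/z_b^2},\quad P=\frac{1+\zeta}2,\quad Q=1-P,\quad u=\frac{pz}{P},
\end{equation}
with ${\rm Re}\,\zeta\ge0$. These satisfy $Q=qzu$, $qu^2/p=Q/P$ and $z=u/(p+qu^2)$. In Appendix~\ref{app:U} we solve the linear equation
\begin{equation}
e^{sg(x)}U(x)=P\,U(2x)+Q\,U(x/2),\qquad 0\le x\le1,\qquad U(0)=1,
\label{Ueq}
\end{equation}
by a convergent series. The solution is Lipschitz on $[0,2]$ and analytic in $(P,s)$ for $|Q|<2|P|$. We also show there that, for real $s$ and $0<z\le z_b$, the weight $\phi$ is bounded if and only if $U>0$ on $[0,2]$. We then call $(z,s)$ \emph{admissible}, and
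\begin{equation}
\phi(x)=u\,\frac{U(x)}{U(2x)}.
\label{phiU}
\end{equation}
This formula persists, with $U$ free of zeros, at complex values of $z$ of smaller or equal modulus. All pairs with $s\ge0$ are admissible. We shall also need
\begin{equation}
w(x)=Pe^{-sg(x)}\frac{U(2x)}{U(x)},\qquad \phi\,w=pze^{-sg},\qquad 1-w(x)=qze^{-sg(x)}\phi(x/2),
\label{w}
\end{equation}
where the two identities follow from Eqs.~\eqref{Ueq} and \eqref{phiU}.

The updates of $y$ are described by a transfer operator of the doubling map,
\begin{equation}
M\psi(y)=\tfrac12\Big[(\phi\psi)\Big(\frac y2\Big)+(\phi\psi)\Big(\frac{1+y}2\Big)\Big].
\label{M}
\end{equation}
For admissible $(z,s)$ we use the Ruelle-Perron-Frobenius theorem for the full two-shift \cite{bowen,pp}, restricted to the closed invariant subspace of Lipschitz functions of $y$. It states that $M$ has a simple eigenvalue $\Lambda(z,s)>0$ and that the rest of its spectrum lies in a smaller disc. The eigenfunction $v$ is strictly positive, and the left eigenvector is a nonatomic probability measure $\ell$ of full support. We normalize $\ell(v)=1$ and set $\nu=v\ell$. All these objects depend analytically on the parameters, with $\partial\ln\Lambda=\int\partial\ln\phi\,d\nu$.

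From Eq.~\eqref{phidef}, $z\partial_z\ln\phi\ge1$ and $\partial_s\ln\phi\le-g$. Evaluating also $Mv=\Lambda v$ at $y=0$ and $y=1$, we find
\begin{equation}
\partial_z\Lambda>0,\qquad\partial_s\Lambda<0,\qquad \tfrac12\max\{u,\phi(1)\}<\Lambda\le\max\phi .
\label{Lprop}
\end{equation}
We put $\Lambda=\infty$ at inadmissible pairs. These have $s<0$, so that $\phi$ is increasing and $\phi(1)=\infty$. The condition $U>0$ is open, and by monotone convergence $\phi(1)\to\infty$ when an inadmissible value of $z$ or $s$ is approached. Hence $\Lambda\in(0,\infty]$ is continuous in each variable. It tends to $0$ as $z\to0$ and to $\infty$ as $s\to-\infty$.

Finally, Eq.~\eqref{phiU} gives $\Lambda=u\,\mu(P,s)$, where $\mu(P,s)$ is the leading eigenvalue of Eq.~\eqref{M} with weight $U(x)/U(2x)$. The function $\mu$ does not involve $p$, and $\mu(P,0)=1$.

\subsection{Dynamical phase transitions}

\subsubsection{Factorization of the tilted operator and SCGF}

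Let $\zin=1$ for $p\le1/2$ and $\zin=z_b$ for $p\ge1/2$. We call $(s,p)$ \emph{active} if $\Lambda(\zin,s)>1$, and \emph{inactive} otherwise.

\result{2}\emph{The SCGF exists for all $s$ and $p$. At inactive points $\theta=-\ln\zin$. At active points $\theta=-\ln z_*$, where $z_*<\zin$ is the unique root of $\Lambda(z_*,s)=1$. Equivalently,}
\begin{equation}
\theta=\frac12\ln\frac{pq}{PQ},\qquad\text{where}\quad \mu(P,s)^2=\frac{qP}{pQ},\quad \max\{\tfrac12,q\}<P<1 .
\label{param}
\end{equation}
\emph{In the active phase $\theta$ is analytic and $a(s)>0$.}

\medskip
A density on pairs $(y,m)$ is a sequence $\psi=(\psi_m)_{m\ge0}$. Let $X_\kappa$ be the Banach space with norm $\sum_m\kappa^m\|\psi_m\|$. A function $h(x)$ acts on level $m$ as multiplication by $h(2^{-m}y)$. Define
\begin{equation}
(\Sigma_+\psi)_m=\psi_{m-1},\quad(\Sigma_-\psi)_m=\psi_{m+1},\quad(\Pi\psi)_m(y)=\tfrac12\delta_{m0}\Big[\psi_0\Big(\frac y2\Big)+\psi_0\Big(\frac{1+y}2\Big)\Big],
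\end{equation}
with $\psi_{-1}=0$. The tilted operator becomes $\cL=[p(\Sigma_-+\Pi)+q\Sigma_+]e^{-sg}$. With $\alpha_0$ placed on level $0$, we have $Z_N=\sum_m\int(\cL^N\alpha_0)_m\,dy$.

Set $D=\Sigma_-\phi$ and $S=(q/p)\Sigma_+\phi$, and write $M=\Pi\phi$ for the operator \eqref{M} acting on level $0$. Then $DM=MS=0$, while $DS$ is multiplication by $(q/p)\phi(x/2)\phi(x)$. Equation~\eqref{w} gives $(1+DS)w=1$ and $(D+M+S)w=z\cL$. Therefore
\begin{equation}
1-z\cL=(1-D)(1-M)(1-S)\,w .
\label{fact}
\end{equation}
This is a factorization of Wiener-Hopf type, as used for quasi-birth-and-death processes \cite{li}. Products of $\phi$ over consecutive levels telescope by Eq.~\eqref{phiU}, so on $X_\kappa$
\begin{equation}
\|D^k\|\le C\,(|u|/\kappa)^k,\qquad\|S^k\|\le C\,(\kappa q|u|/p)^k .
\label{DS}
\end{equation}
Take $\kappa=\max\{1,\sqrt{p/q}\}$. Since $u=\phi(0)$, we have $|u(z)|\le u(|z|)$. Moreover $u(\zin)=\min\{p/q,\sqrt{p/q}\}$. Thus $1-D$ and $1-S$ are invertible whenever $|z|<\zin$ and $(|z|,s)$ is admissible.

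The middle factor has the following property:
\begin{equation}
\text{if }\Lambda(z_0,s)\le1,\text{ then }1-M\text{ is invertible for }|z|\le z_0,\ z\ne z_0 .
\label{aper}
\end{equation}
Indeed, $\phi$ is odd in $z$, so $M_{-z_0}=-M_{z_0}$, and $-1$ is not in the spectrum of $M_{z_0}$. For $z\neq\pm z_0$, the positive coefficients of $z$ and $z^3$ in Eq.~\eqref{phidef} give $|\phi_z|\le c\,\phi_{z_0}$ on $[0,1]$ with $c<1$. Write $M_z^n\psi$ as a sum over the $2^n$ preimages and differentiate it. The factor evaluated at the $i$th preimage contributes $O(2^{-i})$, so $\|M_z^n\|\le Cc^n\Lambda(z_0,s)^n$. This proves Eq.~\eqref{aper}.

At an active point, the only singularity of $(1-z\cL)^{-1}$ in $|z|\le z_*$ is therefore the simple pole of $(1-M)^{-1}$ at $z_*$. Its residue gives, for some $\gamma<1$,
\begin{equation}
z_*^n\cL^n=\tau^{-1}\,\hat r\,\hat\ell(\cdot)+O(\gamma^n),\qquad\tau=z_*\partial_z\Lambda ,
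\label{gap}
\end{equation}
where $\hat r=w^{-1}(1-S)^{-1}v$ and $\hat\ell(\psi)=\ell\big([(1-D)^{-1}\psi]_0\big)$. Explicitly,
\begin{equation}
\hat r_m(y)=\Big(\frac{qu}p\Big)^m\frac{(e^{sg}U)(2^{-m}y)}{P\,U(2y)}\,v(y),\qquad
\hat\ell(\psi)=\sum_mu^m\!\int\frac{U(2^{-m}y)}{U(y)}\psi_m\,d\ell .
\label{rl}
\end{equation}
The limit in Eq.~\eqref{gap} is a projection, so $\hat\ell(\hat r)=\tau$. It follows that $z_*^NZ_N$ has a positive limit. Analyticity and $a>0$ follow from Eq.~\eqref{Lprop} and the implicit function theorem. First-order perturbation of the simple eigenvalue also gives $a=\hat\ell(g\hat r)/\tau$.

At an inactive point there is no singularity in $|z|<\zin$, so $\limsup N^{-1}\ln Z_N\le-\ln\zin$. For the reverse inequality, keep only the trajectories that begin with $k$ contractions and then stay at levels $m\ge k$. Each later step has tilting weight at least $\exp[-|s|g(2^{-k})]$. The probability of staying there for $2n$ steps is at least $1-p/q$ if $p<1/2$. If $p\geq1/2$ it is at least $\frac1{n+1}\binom{2n}n(pq)^n=z_b^{-2n}e^{o(n)}$. Letting $N\to\infty$ and then $k\to\infty$ completes the proof.

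\subsubsection{Phase diagram}

\result{3}\emph{There are three regimes.}

\emph{(i) For $p\ge4/5$ every $s$ is active, and $\theta$ is analytic on the whole real line.}

\emph{(ii) For $1/2\le p<4/5$ the active phase is $s<s_c(p)$, with $s_c\ge0$. The critical line is}
\begin{equation}
p^*(s)=\frac1{1+\mu(\frac12,s)^2},\qquad s\ge0,
\label{line}
\end{equation}
\emph{and it increases from $1/2$ to $4/5$. The transition is of second order: $a(s)\simeq K^2(s_c-s)$ as $s\uparrow s_c$, with $K>0$.}

\emph{(iii) For $p<1/2$ the active phase is $s<s_c(p)$, where $s_c<0$ solves $\mu(q,s_c)=q/p$. The transition is of first order: $a(s)$ jumps from $a_c>0$ to $0$.}

\medskip
For $p\ge1/2$ we have $P=1/2$ and $u=\sqrt{p/q}$ at $z=\zin$. If $p\ge4/5$, then $u\ge2$, and Eq.~\eqref{Lprop} gives $\Lambda(\zin,s)>1$. This proves (i).

For $s\ge0$, the bound $\phi\le ue^{-sg}$ and Eq.~\eqref{Lprop} yield
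\begin{equation}
\tfrac12<\mu(P,s)\le\tfrac12\big(1+e^{-sg(1/2)}\big).
\label{mubound}
\end{equation}
So $\mu(\frac12,s)$ decreases strictly from $1$ to $1/2$, and $\Lambda(z_b,s)=1$ is Eq.~\eqref{line}. Near a point of this line, $\Lambda$ is analytic in $(\zeta,s,p)$, including at $\zeta=0$. There $\partial_\zeta\ln\phi\le0$, because $\phi$ increases with $z$, and $\partial_\zeta\ln\phi(0)=-1$. As $\nu$ has full support, $\partial_\zeta\Lambda<0$. The equation $\Lambda=1$ thus has an analytic solution $\zeta=\epsilon(s,p)$ that vanishes on the line, with $K=-\partial_s\epsilon>0$. On the active side,
\begin{equation}
\theta=\ln(2\sqrt{pq})-\tfrac12\ln(1-\epsilon^2),\qquad \epsilon\simeq K(s_c-s),\qquad a\simeq K\epsilon .
\label{eps}
\end{equation}
This proves (ii).

For $p<1/2$ we have $P=q$ and $u=p/q$ at $z=1$. Hence $\Lambda(1,0)=p/q<1$, and $\Lambda(1,s)=1$ has a unique root $s_c<0$. Since $1<z_b$, the function $\Lambda$ is analytic in $(z,s)$ there, and $a_c=-\partial_s\Lambda/\partial_z\Lambda>0$. This proves (iii). At $z=1$ each term of Eq.~\eqref{phidef} increases with $p<1/2$, so $s_c(p)$ is increasing. We denote its inverse by $p^*(s)$ as well.

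The value $4/5$ has a simple origin. A trajectory can stay near $x=0$ by balancing expansions and contractions, at a cost $2\sqrt{pq}$ per step. It can also use a long run of zeros in the binary expansion of $x_0$, at a cost $1/2$ per digit. For $p>4/5$ it pays to use such runs, and new digits keep being read at any bias. Accordingly, for $p\ge4/5$ Eq.~\eqref{mubound} gives $u\to2$ and $\theta\to\ln(p/2+2q)$ as $s\to\infty$.

The two critical lines meet at an angle. At $s=0$ we have $U=1$ and $d\nu=dx$. By Eq.~\eqref{Ueq}, $\Delta(x)=\partial_s[U(2x)-U(x)]$ obeys $P\Delta(x)-Q\Delta(x/2)=g(x)$. Iterating,
\begin{equation}
-\partial_s\mu(P,0)=\int_0^1\Delta\,dx=\frac1P\sum_{k\ge0}\Big(\frac QP\Big)^k\int_0^1g(2^{-k}x)\,dx\equiv K_P .
\end{equation}
The slope of $p^*(s)$ is then $K_{1/2}/2$ at $s=0^+$ and $K_{1/2}/4$ at $s=0^-$. Their ratio is $2$ for every observable.

For $g(x)=x$ we get $K_P=1/(3P-1)$. Equation~\eqref{param} then gives $a(0)=(2p-1)/(3p-1)$ for $p>1/2$. At $p=0.7$ this is $4/11$, in agreement with the value $0.36$ of Ref.~\cite{source}. Adding the limits derived in Appendix~\ref{app:asym}, the critical line for the position is
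\begin{equation}
p^*(s)=\begin{cases}
e^{3s/2}\,[1+o(1)],&s\to-\infty,\\
\frac12+\frac s2+O(s^2),&s\to0^-,\\
\frac12+s+O(s^2),&s\to0^+,\\
\frac45-\Theta(e^{-s}/s),&s\to+\infty,
\end{cases}
\label{asym}
\end{equation}
where $\Theta$ means bounded above and below by positive multiples.

Results 2 and 3 also establish the large deviation principle, which is an assumption in Ref.~\cite{source}. Its rate function is $\mathcal I(a)=\sup_s[-sa-\theta(s)]$. The G\"artner-Ellis theorem \cite{dz} gives the upper bound, the lower bound at every $a=-\theta'(s)$, and the full principle if $\theta$ is everywhere differentiable. This covers $p\ge1/2$.

For $p<1/2$, the upper end of the domain of $\mathcal I$ follows by continuity, and it remains to treat $0\le a\le a_c$, where $\mathcal I(a)=|s_c|a$. Take $s<s_c$, and require an average close to $a(s)$ during the first $N'=\lfloor Na/a(s)\rfloor$ steps. This has probability at least $e^{-N'\mathcal I(a(s))-o(N)}$. Afterwards $x\le2^{-m}$, where $m$ is a new level walk, independent of the past, that drifts to infinity. The remaining steps thus contribute $o(N)$ with probability tending to one. Letting $s\uparrow s_c$ gives the lower bound.

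\subsubsection{Second-order critical points: time correlations}

Let $C_s(n)=\langle g(x_0)g(x_n)\rangle_s-a^2$ be the stationary correlation in the active phase. By Eq.~\eqref{gap},
\begin{equation}
\langle g(x_0)g(x_n)\rangle_s=\tau^{-1}z_*^n\,\hat\ell(g\,\cL^ng\hat r).
\label{corr}
\end{equation}
Let $b_k>0$ be the coefficients of $1-\sqrt{1-t}=\sum_{k\ge1}b_kt^k$, so that $b_k=(2\sqrt\pi)^{-1}k^{-3/2}[1+O(1/k)]$.

\result{4}\emph{Near any point of the line \eqref{line}, uniformly over active $(s,p)$ with $p\ge1/2$ and over $n\ge1$,}
\begin{equation}
C_s(n)=\frac{a^2}{2\epsilon}\sum_{k>n/2}b_k(1-\epsilon^2)^k+O\Big(\frac\epsilon n\,(1-\epsilon^2)^{n/2}\Big).
\label{Cmain}
\end{equation}
\emph{As the critical point is approached, $C_s(n)/\epsilon$ converges for each $n\ge0$, and the limit for $n=0$ is positive.}

\medskip
The proof is in Appendix~\ref{app:corr}. Since $C_s(0)\to0$, the critical correlation function must be understood as the limit of the normalized one. Using $a\simeq K\epsilon$,
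\begin{equation}
\lim_{s\uparrow s_c}\frac{C_s(n)}{C_s(0)}=\frac B{\sqrt n}+O(1/n),\qquad B>0 .
\end{equation}
Thus $\beta=1/2$ exactly on the whole line, for every observable in our class.

If instead $\epsilon\to0$ with $n\epsilon^2\to t>0$, the sum in Eq.~\eqref{Cmain} becomes an integral:
\begin{equation}
\frac{C_s(n)}{a^2}\to\Phi(t)=\int_t^\infty\frac{e^{-t'/2}\,dt'}{2\sqrt{2\pi}\,t'^{3/2}}=\frac{e^{-t/2}}{\sqrt{2\pi t}}-\frac12{\rm erfc}\sqrt{t/2}.
\end{equation}
The same function describes the relaxation at the wall of a reflected Brownian motion with drift \cite{abate}. The integral shows that $-t\Phi'/\Phi>1/2$. A fit made slightly inside the active phase therefore overestimates $\beta$, which may account for the value $0.54$ of Ref.~\cite{source}.

Consider finally the correlation time $\xi_s=\sum_nn|C_s(n)|/\sum_n|C_s(n)|$ used in that work, without cutoff. Apart from the factor $a^2/2\epsilon$, the main term of Eq.~\eqref{Cmain} contributes $\sum_kk(2k-1)b_k(1-\epsilon^2)^k\simeq\epsilon^{-3}/2$ to the numerator and $\sum_k2kb_k(1-\epsilon^2)^k\simeq\epsilon^{-1}$ to the denominator. The relative errors are $O(\epsilon|\ln\epsilon|)$. Hence
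\begin{equation}
\xi_s\simeq\frac1{2K^2(s_c-s)^2},\qquad \xi_s\,[\theta(s)-\theta(s_c)]\to\frac14 .
\end{equation}

\subsubsection{First-order critical points: spectral analysis}

For $p<1/2$ the transition takes place at $z_*=1<z_b$. With $\kappa=\sqrt{p/q}$, both ratios in Eq.~\eqref{DS} are then below one. Equation~\eqref{gap} therefore holds on this space uniformly up to $s_c$, and correlations in the active phase decay at a rate bounded away from zero. The coexistence of the two phases is described as follows.

\result{5}\emph{For $p<1/2$, the ratio $Z_N(s_c)/N$ has a positive limit. In the $s_c$-ensemble, $A_N$ converges in law to the uniform distribution on $[0,a_c]$, for every strictly positive Lipschitz $\alpha_0$.}

\medskip
Since $D\alpha_0=0$, Eq.~\eqref{fact} gives, for small $z$,
\begin{equation}
\sum_Nz^NZ_N=\int_0^1\Psi\,(1-M)^{-1}\alpha_0\,dy,\qquad
\Psi(y)=\sum_m\Big(\frac{qu}p\Big)^m\frac{(e^{sg}U)(2^{-m}y)}{P\,U(2y)} .
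\end{equation}
The numerators in $\Psi$ are $1+O(2^{-m})$. So $\Psi$ equals $[P\,U(2y)(1-qu/p)]^{-1}$ plus a function analytic near the disc $|z|\le1$. By $z=u/(p+qu^2)$, the factor $1-qu/p$ vanishes only at $z=1$, and $u'(1)>0$. Together with Eq.~\eqref{aper}, this yields
\begin{equation}
\sum_Nz^NZ_N(s)=\frac{E(z,s)}{(1-z)\,(1-z/z_*(s))}
\end{equation}
for $s$ near $s_c$. Here $z_*(s)$ is continued analytically through $s_c$, $E$ is analytic for $|z|<1+\delta$, and $E(1,s_c)>0$. Thus $Z_N=\sum_jE_j(s)\sum_{i=0}^{N-j}z_*^{-i}$, where the Taylor coefficients $E_j$ decay exponentially, uniformly in $s$.

For $s=s_c+\sigma/N$ we have $\ln z_*=a_c\sigma/N+O(N^{-2})$. By dominated convergence,
\begin{equation}
\frac{Z_N(s_c+\sigma/N)}N\to E(1,s_c)\int_0^1e^{-\sigma a_ct}\,dt .
\end{equation}
Dividing by the case $\sigma=0$ shows that $\langle e^{-\sigma A_N}\rangle_{s_c}$ tends to the Laplace transform of the uniform law. This proves Result 5.

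Reference~\cite{source} describes this point by two independent leading eigenfunctions, with weights set by the initial density. Such a diagonalizable degeneracy would keep $Z_N(s_c)$ bounded. The linear growth comes instead from a double pole, the signature of a Jordan block. It counts the possible times at which a trajectory leaves the active phase for good. Temporal phase separation of this kind is known for Brownian motion with drift \cite{nyawo,budway}.

\subsection{Effective Pelikan map}

\result{6}\emph{Properties (G1) and (G2) hold throughout the active phase, with $\ell$ the eigenmeasure of $M$ at $z=z_*$. The Doob chain applies the expanding branch with probability}
\begin{equation}
w_1(x)=w(x)=Pe^{-sg(x)}\,\frac{U(2x)}{U(x)},
\end{equation}
\emph{where $P$ solves Eq.~\eqref{param}.}

\medskip
Indeed, Eq.~\eqref{w} gives $z_*L_{s,1}\alpha=M(w\alpha)$ and $M(z_*L_{s,2}\alpha)=(1-w)\alpha$ on $(0,1)$. Since $\ell(M\alpha)=\ell(\alpha)$, we obtain both Eq.~\eqref{wj} and (G1). For (G2), send $\psi\in X_\kappa$ to the function $J\psi(x)=\sum_{m:\,2^mx<1}2^m\psi_m(2^mx)$ on $(0,1)$. Take $\kappa=\max\{1,\sqrt{p/q}\}$ and give the image of $J$ the quotient norm. The map $J$ intertwines the branch operators and the multiplications, preserves the total mass, and satisfies $\ell(J\psi)=\hat\ell(\psi)$. Equation~\eqref{gap} is then (G2), with $r=J\hat r/\tau$.

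The relation $\ell(M\alpha)=\ell(\alpha)$ also shows that the branches of the effective map \eqref{doobmap} have slopes $2/\phi(x)$ and $\phi(x/2)/2$ at $\tilde x=F(x)$. They are therefore piecewise $C^1$.

We can now compare with the effective map of Ref.~\cite{source}. For $s\ne0$, the last identity in Eq.~\eqref{w} shows that $w$ is strictly monotone. As $\rho_s$ has no atoms, $w(x)\notin\{p,q\}$ almost surely. Any conjugate of the original map instead chooses between its two successors with probabilities $p$ and $q$. It therefore fails to reproduce the biased law of $(x_n,x_{n+1})$, even when it reproduces that of $x_n$. The conjugacy also requires an unbiased invariant probability density, and hence $p>1/2$. Result 6 includes the active phase for $p\le1/2$.

\section{Conclusions}
\label{sec:concl}

We have constructed an effective random map that generates the full stationary law of biased trajectories, and we have solved the biased Pelikan map for strictly increasing Lipschitz observables. The solution rests on one function $\mu(P,s)$, which we characterize as the leading eigenvalue of an explicit transfer operator rather than in closed form. The thresholds $p=1/2$ and $p=4/5$, the orders of the transitions, the exponent $\beta=1/2$, the scaling function and the uniform law at coexistence are all independent of the observable.

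For other random maps, Result 1 is conditional on a spectral gap, which has to be checked in each case. Nonmonotone observables of the Pelikan map also remain open. Their first-passage weight may diverge away from the fixed points, and our argument then no longer excludes additional phases.

\appendix

\section{Solution of the first-passage problem}
\label{app:U}

Let $\eta=e^{sg}-1$ and $c_n=P^{-1}\sum_{k=0}^{n-1}(Q/P)^k$, with $c_0=c_{-1}=0$. For $x\in[0,2]$ define
\begin{equation}
\mathcal K\psi(x)=\sum_{n\ge1}c_n\,(\eta\psi)(2^{-n}x),\qquad U=\sum_{k\ge0}\mathcal K^k1 .
\label{series}
\end{equation}
The $k$th term is $\sum_{n_1,\dots,n_k\ge1}\prod_{i=1}^kc_{n_i}\,\eta(2^{-n_1-\dots-n_i}x)$. We have $\|\eta(2^{-n}\cdot)\|\le C2^{-n}$ and $n_1+\dots+n_i\ge n_i+i-1$. Therefore
\begin{equation}
\|\mathcal K^k1\|\le\Big(C\sum_n|c_n|2^{-n}\Big)^k\,2^{-k(k-1)/2}.
\end{equation}
The series thus converges, and is analytic in $(P,s)$, for $|Q|<2|P|$. Since $Pc_{n+1}+Qc_{n-1}-c_n=\delta_{n0}$, the identity $U=1+\mathcal KU$ implies $PU(2x)+QU(x/2)-U(x)=\eta(x)U(x)$. This is Eq.~\eqref{Ueq}.

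Now let $0<z\le z_b$, so that $1/2\le P<1$, and suppose that $U>0$ on $[0,2y]$. Define $w$ by the first formula in Eq.~\eqref{w}. By Eq.~\eqref{Ueq}, $0<w(x)<1$ for $x\le y$, and the weights of a downward and an upward step from $x$ are
\begin{equation}
pze^{-sg(x)}=u\,w(x)\frac{U(x)}{U(2x)},\qquad qze^{-sg(x)}=\frac{1-w(x)}u\,\frac{U(x)}{U(x/2)} .
\end{equation}
These factors telescope along a path in Eq.~\eqref{phidef}. Its weight is $uU(y)/U(2y)$ times its probability for a birth-and-death chain with downward probabilities $w_m=w(2^{-m}y)=P+O(2^{-m})$. Such a chain reaches $-1$ almost surely if $\sum_m\prod_{j\le m}w_j/(1-w_j)=\infty$. This holds because $P\ge1/2$, so Eq.~\eqref{phiU} is valid at $y$.

If $U>0$ on $[0,2]$, then $\phi$ is bounded. Otherwise $U$ has a first zero $x_1$, and Eq.~\eqref{phiU} gives $\phi(y)\to\infty$ as $y\uparrow x_1/2$. This is the admissibility criterion. At $s=0$ we have $U=1$ and $\phi=u$, so $\phi\le u$ for $s\ge0$.

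If $(z_0,s)$ is admissible, the identity $\phi(x)U(2x)=uU(x)$ extends to $|z|\le z_0$ by analytic continuation and continuity. For $z\neq0$, a zero of $U$ at $2x$ would force zeros at $x,x/2,\dots$, contradicting $U(0)=1$. For $z=0$, Eq.~\eqref{Ueq} gives the same conclusion. Hence Eq.~\eqref{phiU} makes $\phi$ analytic in Lipschitz norm near this closed disc. At $z=\pm z_b$ analyticity holds in the local variable $\zeta$.

\section{Time correlations near the second-order line}
\label{app:corr}

Fix $\hat r$ and $\hat\ell$ at $z_*$, and put $t=z/z_*$ and $\kappa=\sqrt{p/q}$. By Eqs.~\eqref{fact} and \eqref{corr}, for small $z$,
\begin{equation}
G(z)\equiv\tau\sum_nt^n\langle g(x_0)g(x_n)\rangle_s=\hat\ell\Big(g\,w^{-1}(1-S)^{-1}(1-M)^{-1}(1-D)^{-1}g\hat r\Big).
\label{G}
\end{equation}
On level $m$, multiplication by $g$ has norm $O(2^{-m})$, and $u(z_*)\le\kappa$. Equation~\eqref{rl} then shows that $g\hat r$ is bounded in $X_{3\kappa/2}$, and that $\hat\ell(g\,\cdot)$ is bounded on the larger space $X_{2\kappa/3}$. For $|u(z)|\le5\kappa/4$, Eq.~\eqref{DS} bounds $(1-D)^{-1}$ on the first space and $(1-S)^{-1}$ on the second. All bounds are uniform near the critical point.

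Let $\Omega$ be the disc $|z|<(1+\delta)z_b$ with the real rays $|z|\ge z_b$ removed. Apply Eq.~\eqref{aper} at the critical point, with $z_0=z_b$. By compactness, for small $\delta$ and nearby parameters, $G$ is analytic and uniformly bounded in $\Omega$ outside a small neighborhood of $z_b$. Inside that neighborhood, $1-\Lambda$ has a simple zero in the variable $\zeta$, located at $\zeta=\epsilon$. There $G=R/(\zeta-\epsilon)$ plus a uniformly bounded analytic function of $\zeta$, with $R$ bounded.

We subtract this pole with the function
\begin{equation}
G_0=\frac{R\,(1+t)}{2(\zeta-\epsilon)}=\frac{R}{2(1-\epsilon^2)}\,\frac{\zeta+\epsilon}{1-t},\qquad\zeta=\sqrt{1-(1-\epsilon^2)t^2}.
\end{equation}
The first form shows that $G-G_0$ is uniformly bounded near $z_b$, since $t$ is analytic in $\zeta$ there and equals $1$ at $\zeta=\epsilon$. The second form shows that it is uniformly bounded in the rest of $\Omega$. Now deform the Cauchy contour onto the two cuts and a circle of radius $(1+\delta/2)z_b$ \cite{flajolet}. The coefficient of $t^n$ in $G-G_0$ is then $O\big((z_*/z_b)^n/n\big)$, where $z_*/z_b=\sqrt{1-\epsilon^2}$. Expanding $G_0$, and using $\sum_kb_k(1-\epsilon^2)^k=1-\epsilon$, we obtain
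\begin{equation}
\tau\langle g(x_0)g(x_n)\rangle_s=\frac{R}{2(1-\epsilon^2)}\Big[2\epsilon+\sum_{k>n/2}b_k(1-\epsilon^2)^k\Big]+O\Big(\frac{(1-\epsilon^2)^{n/2}}n\Big).
\label{almost}
\end{equation}
By Eq.~\eqref{gap}, the left side tends to $\tau a^2$ as $n\to\infty$. Hence $R\epsilon/(1-\epsilon^2)=\tau a^2$.

It remains to estimate $\tau=\hat\ell(\hat r)$. Equation~\eqref{rl} gives
\begin{equation}
\tau=\sum_m\Big(\frac{1-\epsilon}{1+\epsilon}\Big)^m\int\frac{(e^{sg}U^2)(2^{-m}y)}{P\,U(y)\,U(2y)}\,d\nu(y).
\label{tau}
\end{equation}
The integrals converge uniformly to a positive limit as $m\to\infty$, so $\epsilon\tau$ tends to a positive constant at the critical point. Dividing Eq.~\eqref{almost} by $\tau$ proves Eq.~\eqref{Cmain}.

Finally, $G$ converges uniformly on a small disc as the critical point is approached, and $\tau a^2=O(\epsilon)$. So $\tau C_s(n)$ converges for each $n$. For $n=0$ the limit is the series \eqref{tau} at $\epsilon=0$ with an extra factor $g(2^{-m}y)^2$, which is finite and positive.

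\section{Critical line at strong bias for $g(x)=x$}
\label{app:asym}

For $s\to+\infty$ we take $P=1/2$. The series \eqref{series} shows that $U(x)=V(sx)$, where $V$ is entire with nonnegative Taylor coefficients and $2e^yV(y)=V(2y)+V(y/2)$. As $V$ is increasing for $y\ge0$,
\begin{equation}
2e^y-1\le V(2y)/V(y)\le2e^y .
\end{equation}
Doubling $y$ thus multiplies $V(y)/(ye^y)$ by a factor between $1-e^{-y}/2$ and $1$. Hence $V(y)=\Theta\big((1+y)e^y\big)$, and by convexity $V'(y)\le V(y+1)\le CV(y)$.

Conjugating $2M/u$ by the function $V(sy)$ gives the operator
\begin{equation}
\psi\mapsto\psi\Big(\frac y2\Big)+\frac{V(sy)}{V(s+sy)}\,\psi\Big(\frac{1+y}2\Big),
\end{equation}
with leading eigenvalue $2\mu$. The first term has the simple isolated eigenvalue $1$, with constant eigenfunction, and the second has norm $O(se^{-s})$. The leading eigenfunction is therefore $1+O(se^{-s})$. Evaluating the eigenvalue equation at $y=0$ gives $2\mu-1=[1+o(1)]/V(s)$. By Eq.~\eqref{line},
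\begin{equation}
\frac45-p^*(s)=\frac{8+o(1)}{25\,V(s)}=\Theta(e^{-s}/s).
\end{equation}

For $s\to-\infty$ we take $z=1$ and $p=ce^{-3|s|/2}$ with $c$ fixed. In a path contributing to $\phi(1/2)$, each matched pair of upward and downward steps weighs at most $pqe^{3|s|/4}\to0$. There are at most $4^k$ paths with $k$ pairs, so $\phi(1/2)=pe^{|s|/2}[1+o(1)]$. Summing over the excursions from level $0$,
\begin{equation}
\phi(1)=pe^{|s|}\sum_{k\ge0}\big[qe^{|s|}\phi(1/2)\big]^k,\qquad qe^{|s|}\phi(1/2)\to c .
\end{equation}
If $c>1$, then $\phi(1)=\infty$ for large $|s|$, and the point is active. If $c<1$, then $\Lambda\le\phi(1)\to0$, and the point is inactive. This proves the first line of Eq.~\eqref{asym}.

\end{document}
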